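\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,times}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1:}\hspace{2mm}}{\hfill$\blacksquare$\medskip}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\Ex}{\mathbb{E}}

\title{Dial a Ride in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The \emph{$k$-forest} problem asks for the cheapest network connecting $k$ out of $m$ given pairs of points. The non-preemptive \emph{Dial-a-Ride} problem asks for the shortest tour on which a vehicle of capacity $k$ can carry $m$ objects from their sources to their destinations. Only polynomial approximation ratios are known for either problem, and it has been open since 2007 whether the Euclidean plane admits a polylogarithmic one. We show that the plane is as hard as any metric. For both problems, an $\alpha(N)$-approximation on $N$ points in the plane yields an $O(\alpha(4n^2)\log^8 m)$-approximation on every $n$-point metric.

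\medskip\noindent We also show that, under the planted dense subgraph conjecture, Dial-a-Ride has no $n^{0.133}$-approximation. This is the first hardness result for the problem with a fixed exponent. It follows that neither problem has an $N^{1/15}$-approximation in the plane. Under the Exponential Time Hypothesis alone, both are hard in the plane to within $N^{1/(\log\log N)^{O(1)}}$.

\medskip\noindent Finally, we give an $O(\min\{k^{1/3},n^{1/4}\}\log m)$-approximation for Dial-a-Ride in the plane, where the best known dependence on the capacity was $\sqrt k$. The guarantee holds against the optimal preemptive tour, and we show that in this sense it is tight up to logarithmic factors.
\end{abstract}

\section{Introduction}

Network design and routing problems usually become much easier in the Euclidean plane. The traveling salesman problem, $k$-MST and Steiner forest all have approximation schemes there~\cite{arora,mitchell,bkm}. The $k$-forest and Dial-a-Ride problems are close relatives of these, but in general metrics they are far harder. The known hard instances are stars, whose points are all about equally far apart, and such metrics do not fit in the plane. So one could hope for good geometric algorithms.

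Gupta, Hajiaghayi, Nagarajan and Ravi~\cite{ghnr} reduced Dial-a-Ride to $k$-forest and began the study of the Euclidean case. They showed that the usual lower bounds on the optimum cannot certify a polylogarithmic ratio there. Their work leaves two questions.\footnote{Both are spelled out in a concluding section that appears in the arXiv source of~\cite{ghnr} but is not typeset.} Is there a polylogarithmic approximation in the plane? And does Dial-a-Ride share the hardness of the dense-$k$-subgraph problem? In this paper we answer the first question negatively, assuming the Exponential Time Hypothesis (ETH), by showing that the plane can simulate every metric. For the second, we give a reduction from the planted version of dense-$k$-subgraph.

Throughout, logarithms are base 2 and all algorithms run in polynomial time. Demands are listed explicitly and may be repeated. We discard points that are neither the root nor an endpoint of a demand, so $n\le 2m+1$; this changes the optimum by a factor of at most 2. A randomized algorithm has ratio $\alpha$ if it achieves this ratio with probability $2/3$. By repetition we may assume that it fails with exponentially small probability. Ratios $\alpha(\cdot)$ are non-decreasing functions of the number of points.

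\subsection{The $k$-Forest Problem}

\begin{defn}[$k$-Forest]
The input is an $n$-point metric $(V,d)$, a list of $m$ demands $(s_i,t_i)\in V\times V$, and a target $k\le m$. The goal is a forest of minimum length in which at least $k$ of the demands have both endpoints in one component.
\end{defn}

We prove the following in Section~\ref{sec:forest}.

\begin{thm}[Reducing $k$-forest to the plane]\label{th:forest}
An $\alpha(N)$-approximation for $k$-forest on $N$ points in the Euclidean plane gives a randomized $O(\alpha(4n^2)\log^5 m)$-approximation for $k$-forest on all $n$-point metrics.
\end{thm}

No low-distortion embedding can prove this, since a uniform metric needs distortion $\Omega(\sqrt n)$ in the plane. We instead map each vertex to a \emph{set} of points, and aim to preserve the cost of connecting sets of vertices. For a star, the image of a leaf is a row of an $n\times n$ grid. Any $j$ rows can be connected at about the cost of $j$ rows, wherever they lie. A network may also visit a fraction of each of many rows, but such a fractional solution can be rounded. For a deeper tree we repeat the construction inside each grid cell, keeping half of each row at every level.

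\subsection{The Dial-a-Ride Problem}

\begin{defn}[Dial-a-Ride]
The input is an $n$-point metric $(V,d)$, a root $r$, a list of $m$ demands $(s_i,t_i)$, and a capacity $k$. The goal is a shortest closed tour from $r$ on which a vehicle holding at most $k$ objects carries object $i$ from $s_i$ to $t_i$, for every $i$. An object stays on board until it is delivered. In the \emph{preemptive} version, it may be left at a point and collected later.
\end{defn}

The same construction handles this problem (Section~\ref{sec:plane}).

\begin{thm}[Reducing Dial-a-Ride to the plane]\label{th:dar}
An $\alpha(N)$-approximation for Dial-a-Ride on $N$ points in the Euclidean plane gives a randomized $O(\alpha(4n^2)\log^8 m)$-approximation for Dial-a-Ride on all $n$-point metrics. The reduction is deterministic if all nonzero distances are within a constant factor of each other.
\end{thm}

Hardness of $k$-forest does not carry over to Dial-a-Ride in any obvious way. The vehicle has to serve \emph{every} demand, so one hidden dense subgraph hardly affects the optimum. In Section~\ref{sec:pds} we get around this by surrounding the hidden subgraph with many decoys. The planted dense subgraph conjecture is stated there as Conjecture~\ref{conj}.

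\begin{thm}[Polynomial hardness of Dial-a-Ride]\label{th:pds}
Under the planted dense subgraph conjecture, for every $\epsilon>0$, Dial-a-Ride has no randomized $n^{1-\sqrt3/2-\epsilon}$-approximation, even on the uniform metric and with $m\le n^2$. Here $1-\sqrt3/2>0.133$.
\end{thm}

Combining these theorems with a result of Zhao and Xiao~\cite{zx} gives the following (Section~\ref{sec:cor}).

\begin{cor}[Hardness in the plane]\label{cor:plane}
The following hold for both Dial-a-Ride and $k$-forest on $N$ points in the Euclidean plane.
\begin{enumerate}
\item Under ETH, for some constant $c>0$ there is no deterministic $N^{1/(\log\log N)^c}$-approximation.
\item Under the planted dense subgraph conjecture, there is no randomized $N^{1/15}$-approximation.
\end{enumerate}
\end{cor}

Dial-a-Ride on a line has a 3-approximation~\cite{krw}, so the jump in difficulty occurs between dimensions one and two. Geometry still helps with the exponent, as we show in Section~\ref{sec:pmt}. Let $\OPT_{pmt}$ be the length of an optimal preemptive tour.

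\begin{thm}[Approximation and preemption gap in the plane]\label{th:gap}
For every Dial-a-Ride instance in the plane, a non-preemptive tour of length $O(\min\{k^{1/3},n^{1/4}\}\log m)\cdot\OPT_{pmt}$ can be found in deterministic polynomial time. For infinitely many $n$ there are instances in the plane with $k=\lceil n^{3/4}\rceil$ and $m\le n^2$ in which every non-preemptive tour has length $\Omega(n^{1/4}/\log^2 n)\cdot\OPT_{pmt}$.
\end{thm}

Two things remain open. We do not determine the best approximation exponent, either in the plane or in general. Also, Theorem~\ref{th:pds} is an average-case reduction; we have no worst-case reduction from $k$-forest to Dial-a-Ride.

\subsection{Related Work}

\noindent{\bf The $k$-forest problem:} Hajiaghayi and Jain~\cite{hj} observed that $k$-forest on a star is the minimization version of dense-$k$-subgraph. The $O(\min\{\sqrt n,\sqrt k\})$ ratio of~\cite{ghnr} was improved for unit weights by Dinitz, Kortsarz and Nutov~\cite{dkn}. For general weights it was recently improved to $n^{0.3+\epsilon}$ by Chlamt\'a\v{c}~\cite{chl} and to $\tilde O(n^{1/4})$ by Zhao and Xiao~\cite{zx}. These last two algorithms sample or cut a tree into cheap pieces, and our rounding in Section~\ref{sec:round} does the same. The closest geometric hardness result we know is the APX-hardness of Euclidean prize-collecting Steiner forest, due to Bateni et al.~\cite{bcehkm}.

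\medskip\noindent{\bf Dense $k$-subgraph:} Bhaskara et al.~\cite{bccfv} gave an $n^{1/4+\epsilon}$-approximation and identified the threshold for planted instances on which Conjecture~\ref{conj} rests. Chlamt\'a\v{c}, Dinitz and Krauthgamer~\cite{cdk} obtained the ratio $n^{3-2\sqrt2+\epsilon}$ for the minimization version. Manurangsi~\cite{man} proved almost-polynomial hardness under ETH.

\medskip\noindent{\bf Dial-a-Ride:} Charikar and Raghavachari~\cite{cr} gave an algorithm whose ratio, with the embedding of~\cite{frt}, is $O(\sqrt k\log n)$. Zhao and Xiao gave the ratios $O(\sqrt{m/k})$~\cite{zx1} and $\tilde O(n^{1/4})$~\cite{zx}. The latter paper also proves the first superconstant hardness results. On stars, it excludes the ratio $n^{1/(\log\log n)^c}$ under ETH, and the ratio $n^{o(1)}$ under a form of Gap-ETH. We know of no earlier superconstant hardness for either of our problems in any fixed Euclidean dimension. The previous lower bound on the preemption gap in the plane was $\Omega(n^{1/8}/\log^3 n)$~\cite{ghnr}.

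\section{The $k$-forest problem}\label{sec:forest}

We first simulate trees of the following form in the plane, and then pass to general metrics in Section~\ref{sec:general}.

\begin{defn}[Standard tree]
A \emph{standard tree} of depth $L\ge1$ is a rooted tree with all leaves at depth $L$. A node $a$ at depth $i$ has weight $w(a)=2^{-i}$; for $i\ge 1$ this is also the length of the edge to its parent. For a nonempty set $A$ of leaves, $c(A)$ is the total weight of the nodes on the paths from $A$ to the root, ends included. For a nonempty list $E$ of demands between leaves, with source set $A$ and destination set $B$, we put $c(E)=c(A)+c(B)$.
\end{defn}

Note that $c(A)\ge1$, and that $c(A)<2$ for a single leaf. All curves below are polygonal.

\begin{thm}[Embedding Theorem]\label{th:embed}
Let $T$ be a standard tree of depth $L$ with at most $n$ leaves. Put
\[
R=2^{\lceil\log n\rceil},\qquad S=L+\log R,\qquad \lambda=4(1+\log R)^2 .
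\]
In polynomial time we can compute disjoint sets $P_v\subset[0,1]^2$ of $R$ points, one for each leaf $v$, with the following properties. Let $P'_v=P_v+(2,0)$, and call the $R^2$ pairs in $P_u\times P'_v$ the \emph{copies} of a demand $(u,v)$. Then for every nonempty list $E$ of demands between leaves:
\begin{enumerate}
\item The endpoints of all copies of $E$ lie on a closed curve of length $O(c(E))$.
\item Suppose we are given a curve of length $\ell$ through both endpoints of at least $qR^2$ copies of demands in $E$, where $q>0$. Then we can find in polynomial time a sublist $E'\subseteq E$ with $|E'|=\lceil q/\lambda\rceil$ and $c(E')=O(S\ell)$.
\end{enumerate}
\end{thm}

Since $R<2n$, there are fewer than $4n^2$ points in all. The two endpoints of any copy are at distance at least 1.

\subsection{Drawing a tree in the plane}

Each node $a$ receives an integer $s_a$ and a family of axis-parallel squares of side $\sigma_a=2^{-s_a}$, called its \emph{cells}. Let $n_a$ be the number of leaves below $a$. The root has $s_a=0$, and every leaf has $s_v=S$. Any other node $b$, with parent $a$, has
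\[
s_b=s_a+\max\{1,\lceil\log(n_a/n_b)\rceil\}.
\]
By induction, an internal node $a$ at depth $i$ has $s_a\le i+\log(n/n_a)$. In particular the parent $a$ of a leaf satisfies $S-s_a\ge1+\log n_a$. So for every child $b$ of a node $a$, whether or not $b$ is a leaf,
\begin{equation}\label{eq:fit}
s_b>s_a\qquad\text{and}\qquad \sigma_b\le\sigma_a\, n_b/n_a .
\end{equation}

The only cell of the root is $[0,1]^2$. Inside each cell of a node $a$ we stack horizontal strips of full width, one of height $\sigma_b$ for each child $b$. By \eqref{eq:fit} they fit. The \emph{left half} of the strip of $b$ is tiled by $\sigma_a/(2\sigma_b)$ squares of side $\sigma_b$, and these squares are cells of $b$. The following properties are immediate.
\begin{itemize}
\item[(a)] Every cell of $a$ contains the same number of cells of its child $b$.
\item[(b)] The side lengths of the cells of $a$ add up to $w(a)$, because this sum halves from parent to child.
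\item[(c)] Two distinct cells of the same size have disjoint interiors. Indeed, by \eqref{eq:fit} they belong either to the same node or to two nodes neither of which is an ancestor of the other.
\end{itemize}
By (b), a leaf $v$ has $2^{S-L}=R$ cells. We let $P_v$ be the set of their centers. No node has more than $R$ cells and all coordinates have $O(S)$ bits, so the construction takes polynomial time.

\medskip
\begin{pf}[Proof of Theorem~\ref{th:embed}, part 1]
Fix a nonempty set $A$ of leaves. Let $b$ be a non-root node on a path from $A$ to the root, and let $a$ be its parent. In each cell of $a$, join the lower left corner to the lower left corners of the cells of $b$ inside it. This takes a vertical segment of length at most $\sigma_a$ and a horizontal segment of length at most $\sigma_a/2$. By (b), the total for $b$ is at most $\frac32w(a)=3w(b)$. For each $v\in A$, also join the lower left corner of each cell of $v$ to its center, at total length at most $w(v)$.

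We obtain a connected network of length at most $4c(A)$ that contains the origin and $\bigcup_{v\in A}P_v$. Build this network for the sources of $E$, and its translate by $(2,0)$ for the destinations. Join the two by a segment of length 2, and walk around the result.
\end{pf}

\subsection{From curves back to subtrees}\label{sec:round}

A curve may visit only part of each set $P_v$. The next lemma shows that it then behaves like an average of cheap sets of leaves.

\begin{lem}\label{lem:round}
Let $X\subseteq\bigcup_vP_v$ lie on a curve of length $\ell\ge1$, and let $x_v=|X\cap P_v|/R$. In polynomial time we can partition $\{v:x_v>0\}$ into sets $A_1,\dots,A_t$ such that
\[
c(A_h)=O(S\ell)\ \text{ for all $h$},\qquad\text{and}\qquad \sum_{h=1}^t\ \max_{v\in A_h}x_v\le 2(1+\log R).
\]
\end{lem}
\begin{pf}
Call a cell \emph{hit} if it contains a point of $X$, and let $y_a$ be the fraction of the cells of $a$ that are hit. For a leaf, $y_v=x_v$. By (a), $y_b\le y_a$ whenever $b$ is a child of $a$. By (b), the quantity $\Lambda=\sum_a y_aw(a)$ is the total side length of all hit cells.

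Fix a side length $\sigma\le 1$, and cut the curve into $\lceil\ell/\sigma\rceil$ pieces of length at most $\sigma$. The cells of side $\sigma$ that meet one piece all lie in a square of side $3\sigma$, so by (c) there are at most 9 of them. The hit cells of side $\sigma$ therefore contribute at most $9(\ell+\sigma)\le18\ell$ to $\Lambda$. There are at most $S+1$ side lengths, so
\[
\Lambda\le18(S+1)\ell .
\]

For $j=0,\dots,\log R$ let $U_j=\{v:2^{-j}\le x_v<2^{1-j}\}$. These sets cover all leaves with $x_v>0$. Suppose $U_j$ is nonempty. Every ancestor $a$ of a leaf in $U_j$ has $y_a\ge2^{-j}$, so $c(U_j)\le2^j\Lambda$. Take an Euler tour of the subtree joining $U_j$ to the root, and cut it into $2^j$ arcs of length at most $2\Lambda$. Assign each leaf of $U_j$ to one arc containing it. The leaves assigned to one arc form a set $A$ with $c(A)\le2\Lambda+2$, since the arc and one path to the root connect them to the root.

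This splits $U_j$ into at most $2^j$ sets, on each of which $x_v<2^{1-j}$. Hence each $j$ contributes at most 2 to the sum in the statement.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th:embed}, part 2]
The curve passes through both endpoints of some copy, so $\ell\ge1$. Let $x_v$ and $x'_v$ be the fractions of $P_v$ and $P'_v$ that lie on it. A demand $(u,v)$ has exactly $R^2x_ux'_v$ copies with both endpoints on the curve.

Apply Lemma~\ref{lem:round} in each of the two squares. We get sets $A_h$ and $B_{h'}$, with maxima $\mu_h=\max_{v\in A_h}x_v$ and $\mu'_{h'}=\max_{v\in B_{h'}}x'_v$. Let $e(h,h')$ be the number of demands of $E$ in $A_h\times B_{h'}$. Then
\[
q\le\sum_{(u,v)\in E}x_ux'_v\le\sum_{h,h'}\mu_h\,\mu'_{h'}\,e(h,h')\le\lambda\cdot\max_{h,h'}e(h,h').
\]
Choose $h,h'$ attaining the maximum, and let $E'$ consist of $\lceil q/\lambda\rceil$ demands of $E$ in $A_h\times B_{h'}$. Then $c(E')\le c(A_h)+c(B_{h'})=O(S\ell)$.
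\end{pf}

\subsection{Reduction for general metrics}\label{sec:general}

We use the theorem of Fakcharoenphol, Rao and Talwar~\cite{frt}. Given $(V,d)$, it samples in polynomial time a rooted tree $H$ with leaf set $V$. All leaves have the same depth, and the edge length halves from each level to the next. The tree metric satisfies $d_H\ge d$ and $\Ex[d_H(u,v)]=O(\log n)\,d(u,v)$. If all nonzero distances are within a constant factor of each other, a star serves as $H$ and no randomness is needed.

Assume $m\ge2$ and put $L=\lceil\log m\rceil$. Then $S=O(\log m)$ and $\lambda=O(\log^2m)$. Below each leaf of $H$ we hang a path of $L$ more edges, still halving in length, and move the point to its lower end. This at most doubles $d_H$.

Let $a$ be a node with at least two children, and let $\Delta_a$ be twice the length of the edges to its children. The node $a$ and the $L$ levels below it, scaled by $1/\Delta_a$, form a standard tree $T_a$. We represent each point below $a$ by its ancestor among the leaves of $T_a$. This defines the cost $c_a(E)$, and the copies, for any list $E$ of demands with both endpoints below $a$.

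For a list $E$, let $\mst(E)$ be the length of a minimum spanning tree on its endpoints in $(V,d)$. Let $H_E$ be the smallest subtree of $H$ containing these endpoints, and let $|H_E|$ be its length. The paths in $H$ between the ends of the spanning tree edges cover $H_E$, so
\begin{equation}\label{eq:frt}
\Ex\,|H_E|=O(\log n)\,\mst(E).
\end{equation}
We write $|H_E|_a$ for the length of the part of $H_E$ that lies in $T_a$, before scaling.

\begin{lem}\label{lem:local}
Let $E$ be a nonempty list of at most $m$ demands with all endpoints below $a$. Then $\mst(E)\le4\Delta_ac_a(E)$. If $a$ is the least common ancestor of the endpoints, then also $\Delta_ac_a(E)\le4|H_E|_a$.
\end{lem}
\begin{pf}
Each of the at most $2m$ endpoints is within distance $2^{-L}\Delta_a$ of its representative. Since $c_a(E)\ge2$, we get $|H_E|\le\Delta_a(c_a(E)+2)\le2\Delta_ac_a(E)$. Shortcutting an Euler tour gives $\mst(E)\le2|H_E|$, which proves the first claim.

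If $a$ is the least common ancestor, then $H_E$ contains two edges from $a$ to its children, so $|H_E|_a\ge\Delta_a$. Each of the two terms of $\Delta_ac_a(E)$ is at most $\Delta_a+|H_E|_a\le2|H_E|_a$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th:forest}]
Write $\alpha=\alpha(4n^2)$. Demands with $s_i=t_i$ are free, so we remove them and lower $k$ accordingly. Fix an optimal forest, and let $O_1,O_2,\dots$ be the lists of demands connected by its components. By \eqref{eq:frt}, the sum $W=\sum_h|H_{O_h}|$ has expectation $O(\log n)\,\OPT$.

The algorithm marks demands as it connects them. Suppose that $k'>0$ more are needed. Consider every node $a$ with at least two children, and every integer $1\le q\le k'$ such that at least $q$ unmarked demands lie below $a$. For each such pair we do the following.
\begin{enumerate}
\item Embed $T_a$, and run the planar algorithm on the copies of the unmarked demands below $a$, with target $qR^2$. Let $\ell$ be the length of the forest returned.
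\item Delete the components that connect no copy. Each remaining component has length at least 1 and meets $[0,1]^2$, so all of them can be joined at extra length $O(\ell)$. Walking around the result gives a curve of length $O(\ell)$.
\item Apply part 2 of Theorem~\ref{th:embed} to get a list $E'$ of $\lceil q/\lambda\rceil\le k'$ unmarked demands.
\end{enumerate}
Among the lists found, we take one that minimizes $\mst(E')/|E'|$, buy its spanning tree, and mark it.

At least $k'$ demands of the optimal forest are unmarked; fix exactly $k'$ of them. By averaging, those in some $O_h$ form a nonempty list $E$ with $|H_E|/|E|\le W/k'$. Consider the run in which $q=|E|$ and $a$ is the least common ancestor of the endpoints of $E$. By part 1 of Theorem~\ref{th:embed} we have $\ell=O(\alpha)\,c_a(E)$. By part 2 and Lemma~\ref{lem:local},
\[
\frac{\mst(E')}{|E'|}\le O(\alpha S\lambda)\,\frac{\Delta_ac_a(E)}{q}\le O(\alpha S\lambda)\,\frac{W}{k'} .
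\]
Summing over the iterations gives a harmonic series, so the total length is $O(\alpha S\lambda\log m)\,W$. Its expectation is $O(\alpha\log^5m)\,\OPT$, and Markov's inequality finishes the proof.
\end{pf}

\section{Applications to Dial-a-Ride problems}

A \emph{batch} is a nonempty list of at most $k$ demands. Let $M$ be the length of a minimum spanning tree on the root and all endpoints. Every tour, preemptive or not, has length at least $M$. The next lemma is the Structure Theorem of~\cite{ghnr}. We include a short proof because we need to apply it to tours that are not optimal.

\begin{lem}[Tours and batches~\cite{ghnr}]\label{lem:batch}
Both of the following can be done in polynomial time.
\begin{enumerate}
\item Given a non-preemptive tour of length $\ell$, partition the demands into batches, each with a path through its endpoints, so that the paths have total length at most $\ell\lceil\log2m\rceil$.
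\item Given a partition into batches $E$, find a non-preemptive tour of length at most $2M+4\sum_E\mst(E)$.
\end{enumerate}
\end{lem}
\begin{pf}
Number the pickups and deliveries $0,\dots,2m-1$ in the order in which they occur. Assign each demand to the smallest dyadic interval $[j2^h,(j+1)2^h)$ containing both of its events, so that $1\le h\le\lceil\log 2m\rceil$. All demands assigned to an interval are on board when the tour passes from its first half to its second, so they form a batch. Its path is the part of the tour between the first and last events of the interval. For fixed $h$ these parts are disjoint, which proves part 1.

For part 2, walk around the spanning tree of length $M$. On first reaching an endpoint of a batch, walk twice around the spanning tree of that batch, once to load and once to unload.
\end{pf}

\subsection{Reduction to the plane}\label{sec:plane}

\begin{pf}[Proof of Theorem~\ref{th:dar}]
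Write $\alpha=\alpha(4n^2)$, and build $H$ as in Section~\ref{sec:general}. Demands with $s_i=t_i$ form batches of their own, at no cost. Let $D_a$ be the list of the other demands whose two endpoints have least common ancestor $a$. Let $\cov_a$ be the minimum of $\sum_Ec_a(E)$ over all partitions of $D_a$ into batches $E$.

\begin{cl}\label{cl:cov}
$\Ex\sum_a\Delta_a\cov_a=O(\log^3m)\,\OPT$.
\end{cl}
\begin{pf}
By Lemma~\ref{lem:batch}, an optimal tour gives batches $E$ with $\sum_E\mst(E)=O(\log m)\,\OPT$. For each $a$, the nonempty lists $E\cap D_a$ partition $D_a$ into batches. Lemma~\ref{lem:local} gives $\Delta_ac_a(E\cap D_a)\le4|H_E|_a$. An edge of $H$ lies in at most $L$ of the trees $T_a$, so $\sum_a|H_E|_a\le L|H_E|$. Now sum over $E$ and apply \eqref{eq:frt}.
\end{pf}

For each nonempty $D_a$, we embed $T_a$ and form a planar instance. Its demands are the copies of $D_a$, its capacity is $kR^2$, and its root is any one of its points. A batch $E\subseteq D_a$ has at most $kR^2$ copies. By part 1 of Theorem~\ref{th:embed}, they can be served by a trip from the root of length $O(c_a(E))$. So the planar optimum is $O(\cov_a)$.

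Run the planar algorithm and apply Lemma~\ref{lem:batch} to its tour. This partitions the copies into \emph{planar batches} of size at most $kR^2$, whose paths have total length
\[
\Gamma=O(\alpha\log m)\,\cov_a .
\]

We now partition $D_a$ greedily. Let $D'$ be the list of its demands that are not yet in a batch. The planar batches contain all $|D'|R^2$ copies of $D'$. Hence one of them, with a path of length $\ell$ and with $qR^2>0$ copies of $D'$, satisfies $\ell/q\le\Gamma/|D'|$. Its size bound gives $q\le k$. Part 2 of Theorem~\ref{th:embed}, applied to $D'$, returns a list $E'\subseteq D'$ of $\lceil q/\lambda\rceil\le k$ demands with
\[
\frac{c_a(E')}{|E'|}\le O(S\lambda)\,\frac{\Gamma}{|D'|}.
\]
We make $E'$ a batch and repeat. The batches of $D_a$ then satisfy
\[
\sum_{E'}c_a(E')=O(S\lambda\log m)\,\Gamma=O(\alpha\log^5m)\,\cov_a .
\]

By Lemma~\ref{lem:local} and Claim~\ref{cl:cov}, the sum of $\mst(E')$ over the batches of all nodes $a$ has expectation $O(\alpha\log^8m)\,\OPT$. Part 2 of Lemma~\ref{lem:batch} turns these batches into a tour. The only random step of the reduction is the choice of $H$.
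\end{pf}

\subsection{Dial-a-Ride from planted dense subgraphs}\label{sec:pds}

We use the following form of the dense-versus-random conjecture, which goes back to~\cite{bccfv,cdk}.

\begin{conj}[Planted dense subgraph]\label{conj}
Fix $0<\gamma<1/2$ and $0<\theta<\beta<1$ with $\theta>\beta\gamma$. No randomized polynomial-time algorithm distinguishes the following distributions with error probability $o(1)$.
\begin{itemize}
\item \emph{Null:} the random graph $G(n,n^{-\beta})$.
\item \emph{Planted:} each of the $n$ vertices joins a set $Z$ independently with probability $n^{\gamma-1}$. Pairs inside $Z$ are then edges with probability $n^{-\theta}$, and all other pairs with probability $n^{-\beta}$, independently.
\end{itemize}
\end{conj}

Dhawan, Mao and Wein~\cite{dmw} prove that, for exactly this model and range, no polynomial of degree $n^{o(1)}$ even weakly separates the two distributions.

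Our test adds decoy dense subgraphs to the input until almost all edges lie in decoys. A good tour must then find dense parts of almost every decoy. It cannot tell the decoys from the hidden subgraph, so it finds a dense part of that too. Hiding a challenge among samples of one's own is a standard device in cryptography. The main work is to show that a batch cannot be efficient by mixing sparse parts of many decoys.

\medskip
\begin{pf}[Proof of Theorem~\ref{th:pds}]
Let $\gamma=(\sqrt3-1)/2$. Then $2\gamma^2+2\gamma=1$ and $\gamma^2=1-\sqrt3/2$. Suppose there is an $n^{\gamma^2-\epsilon}$-approximation on the uniform metric, where we may assume $0<\epsilon<\gamma^2$ is rational. Put $\eta=\epsilon/2$, $\beta=1-\gamma$ and $\theta=\beta\gamma+\eta$. These values are in the range of Conjecture~\ref{conj}. Define
\[
\kappa=n^\gamma,\qquad p=n^{-\beta}=\kappa/n,\qquad q=n^{-\theta},\qquad \delta=\kappa q=n^{\gamma^2-\eta},\qquad k=\lceil\kappa\delta\rceil .
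\]
Our choice of $\gamma$ gives
\begin{equation}\label{eq:sparse}
\kappa\,\delta^2p=n^{-2\eta}.
\end{equation}
Define $q'$ by $(1-p)(1-q')=1-q$, so that $(1-o(1))q\le q'\le q$. A \emph{plant} is the random graph obtained by selecting each vertex with probability $p$, and then each pair of selected vertices with probability $q'$. The planted distribution is the union of $G(n,p)$ and an independent plant $K_1$.

\medskip\noindent{\bf The test.} Let $C=\lceil4/\eta\rceil$. Call a graph \emph{dense} if it has a nonempty subgraph of minimum degree greater than $C$. This is checked by repeatedly deleting vertices of degree at most $C$. On input $G_0$, do the following.
\begin{enumerate}
\item Sample independent plants $K_2,\dots,K_n$, and let $G$ be the simple graph $G_0\cup K_2\cup\dots\cup K_n$.
\item Make each edge of $G$ a demand, directed towards its larger vertex. Run the approximation algorithm on the uniform metric, with root 1 and capacity $k$.
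\item Split the tour into batches by Lemma~\ref{lem:batch}, and view each batch $E$ as a set of edges. Answer ``planted'' if $E\cap G_0$ is dense for some batch $E$.
\end{enumerate}

\noindent{\bf The null case.} A batch has at most $2k\le4\kappa\delta$ endpoints. A graph of minimum degree greater than $C$ on $a\le2k$ vertices has at least $j=\lceil Ca/2\rceil$ edges. For large $n$, a fixed set of $a$ vertices spans $j$ edges of $G(n,p)$ with probability at most
\[
\Big(\frac{ea^2p}{2j}\Big)^j\le(4e\kappa\delta p)^j\le n^{-\eta j}\le n^{-2a},
\]
where we used \eqref{eq:sparse}. There are at most $n^a$ such sets, so the test errs with probability $o(1)$.

\medskip\noindent{\bf The planted case.} Now $G$ is the union of $G(n,p)$ and $n$ independent plants $K_1,\dots,K_n$. The \emph{rank} of a graph is the number of edges in a largest forest contained in it.

\begin{cl}\label{cl:rank}
With probability $1-o(1)$, every set $A$ of at most $2k$ vertices satisfies
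\[
Y_A:=\sum_{b=1}^n\rk(K_b[A])\le\frac3\eta\,|A| .
\]
\end{cl}
\begin{pf}
Fix $A$ with $1\le a=|A|\le 4\kappa\delta$, and let $t=n^\eta$. By Cayley's formula, the number of trees with $j\ge1$ edges and all vertices in $A$ is $\binom a{j+1}(j+1)^{j-1}\le(ea)^{j+1}$. A plant contains such a tree with probability at most $p^{j+1}q^j$, and these events are independent for vertex-disjoint trees.

The quantity $t^{\rk(K_b[A])}$ is at most the sum of $t^{|F|}$ over all edge sets $F\subseteq K_b[A]$ that are forests, including the empty one. Splitting each forest into its trees and using $1+z\le e^z$, we get
\[
\Ex\,t^{\rk(K_b[A])}\le\exp\Big(\sum_{j\ge1}(eap)^{j+1}(qt)^j\Big)\le\exp\big(2e^2a^2p^2qt\big).
\]
The last step holds because the series has ratio $eapqt\le4e\delta^2pt=o(1)$. The plants are independent and $npq=\delta$. So \eqref{eq:sparse} gives, for large $n$,
\[
\Ex\,t^{Y_A}\le\exp\big(2e^2a^2p\delta t\big)\le\exp\big(8e^2a\,n^{-\eta}\big)\le e^a .
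\]
By Markov's inequality, $\Pr[Y_A>3a/\eta]\le e^an^{-3a}$. A union bound over $A$ proves the claim.
\end{pf}

By Chernoff bounds, the following also hold with probability $1-o(1)$. Every plant has at most $2\kappa$ selected vertices and between $k/4$ and $k$ edges, and $G(n,p)$ has at most $n^2p=n\kappa$ edges. Assume all of these events, and that the approximation algorithm meets its guarantee.

The edges of one plant can be served in two passes over its vertices, and each remaining edge in two moves. So $\OPT=O(n\kappa)$. Let $V(E)$ be the set of endpoints of a batch $E$. Its path has length at least $|V(E)|-1\ge|V(E)|/2$, so Lemma~\ref{lem:batch} gives
\begin{equation}\label{eq:total}
\sum_E|V(E)|=O\big(n^{\gamma^2-\epsilon}\cdot n\kappa\log n\big).
\end{equation}

Call the plant $K_b$ \emph{exposed} if $E\cap K_b$ is dense for some batch $E$. In a graph that is not dense, a component with $v$ vertices has at most $C(v-1)$ edges, as one sees by deleting vertices of degree at most $C$ one at a time. So if $K_b$ is not exposed, then $|E\cap K_b|\le C\cdot\rk(K_b[V(E)])$ for every batch $E$. Let $U$ be the set of indices of the plants that are not exposed. Every edge of $G$ lies in a batch, so Claim~\ref{cl:rank} gives
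\[
|U|\cdot\frac k4\le\sum_E\sum_{b\in U}|E\cap K_b|\le\frac{3C}{\eta}\sum_E|V(E)| .
\]
With \eqref{eq:total} and $k\ge\kappa n^{\gamma^2-\eta}$, this yields $|U|=O(n^{1-\eta}\log n)=o(n)$. Since this holds with probability $1-o(1)$, we have $\Ex|U|=o(n)$.

The batches depend only on $G$ and on the coins of the approximation algorithm, and $G$ is a symmetric function of the identically distributed plants. Hence $\Pr[1\in U]=\Ex|U|/n=o(1)$. When $K_1$ is exposed the test answers ``planted'', because $K_1\subseteq G_0$. So the test errs with probability $o(1)$ in both cases, contradicting Conjecture~\ref{conj}.
\end{pf}

\subsection{Hardness in the plane}\label{sec:cor}

\begin{pf}[Proof of Corollary~\ref{cor:plane}]
Gupta et al.~\cite{ghnr} show that an $\alpha$-approximation for $k$-forest gives an $O(\alpha\log^2m)$-approximation for Dial-a-Ride on the same metric, by a deterministic reduction. Together with Theorem~\ref{th:dar}, this shows that a planar $\alpha(N)$-approximation for \emph{either} problem gives an $O(\alpha(4n^2)\log^{10}m)$-approximation for Dial-a-Ride. The reduction is deterministic on unit-edge stars and uniform metrics.

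For part 2, take $\alpha(N)=N^{1/15}$. Since $2/15<1-\sqrt3/2$, this contradicts Theorem~\ref{th:pds}.

For part 1, Zhao and Xiao~\cite{zx} prove under ETH that, for some $c_0>0$, there is no deterministic $n^{1/(\log\log n)^{c_0}}$-approximation for Dial-a-Ride on unit-edge stars with $n=(2+o(1))k$. They allow multiplicities written in binary. We first serve full loads of $k$ identical demands directly, which costs $O(\OPT)$ by the flow bound of Section~\ref{sec:pmt}. This leaves $m\le n^2k\le n^3$ demands. A planar ratio of $N^{1/(\log\log N)^{c_0+1}}$ would now give a ratio below $n^{1/(\log\log n)^{c_0}}$ for all large $n$, a contradiction.
\end{pf}

\section{The Effect of Preemptions}\label{sec:pmt}

We now prove Theorem~\ref{th:gap}. Besides $M$, we use the \emph{flow bound} $\Phi=\sum_id(s_i,t_i)/k$. It is at most $\OPT_{pmt}$, since object $i$ travels at least $d(s_i,t_i)$ and at most $k$ objects travel together. We also use the fact that any $j$ points in a square of side $z$ lie on a closed curve of length $O(z\sqrt j)$~\cite{few}. Put $\phi=\min\{k^{1/3},n^{1/4}\}$.

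The main step handles demands confined to a small square. Cutting a tour into arcs gives a bound of the same type as the $O(\sqrt{m/k})$ ratio of~\cite{zx1}. The gain in the plane is that the tour is short once nearby points are merged.

\begin{lem}\label{lem:square}
Let $D$ be a nonempty list of demands, each of length more than $z/2$, with all endpoints in a square of side $3z$. Let $f=|D|/k$. In polynomial time we can partition $D$ into batches $E$ with $\sum_E\mst(E)=O(\phi)\,(fz+\mst(D))$.
\end{lem}
\begin{pf}
Let $\rho=z\phi/k$. Choose a maximal set of endpoints at pairwise distance more than $\rho$, and represent each endpoint by a chosen point within distance $\rho$. There are $O(\phi^4)$ chosen points. If $\phi=n^{1/4}$ this is trivial, and if $\phi=k^{1/3}$ it follows from the packing bound $O((z/\rho)^2)=O(k^{4/3})$. Doubling their minimum spanning tree gives a closed curve through them, of length $\ell$, with
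\[
\ell\le4\,\mst(D)\qquad\text{and}\qquad \ell=O(z\phi^2).
\]

Cut this curve into $t=\lceil\sqrt f\,\rceil$ arcs of equal length. Classify the demands by the ordered pair of arcs holding the representatives of their endpoints. Split each class into as few batches as possible. This gives at most $f+t^2\le2t^2$ batches.

The endpoints of a batch $E$ are connected by two arcs, one segment of length $O(z)$, and $2|E|$ segments of length at most $\rho$. Therefore
\[
\sum_E\mst(E)=O\big(t\ell+t^2z+\rho|D|\big).
\]
We have $\rho|D|=\phi fz$. We also have $t^2z\le2(f+1)z=O(fz+\mst(D))$, since $\mst(D)>z/2$. Finally,
\[
t\ell\le\ell+\sqrt{\ell/z}\cdot\sqrt{fz\cdot\ell}=O(\phi)\,(fz+\ell).
\]
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th:gap}, upper bound]
Each demand of length at most $M/m$ becomes a batch of its own, at total cost at most $M$. No demand is longer than $M$. So the others fall into $O(\log m)$ classes, each with lengths in $(z/2,z]$ for some $z$.

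Fix a class, and tile the plane with squares $Q$ of side $z$. Let $D_Q$ be the list of demands in the class whose source is in $Q$. Their endpoints lie in the concentric square of side $3z$. Let $Q^+$ be the concentric square of side $5z$, and let $\tau$ be a closed curve of length at most $2M$ through all points of the instance.

We claim that $\mst(D_Q)$ is at most a constant times the length of $\tau$ inside $Q^+$. This is clear if $\tau$ never leaves $Q^+$. Otherwise, every maximal arc of $\tau$ in $Q^+$ that contains an endpoint of $D_Q$ has length at least $z$. These arcs can be joined at a cost of $O(z)$ each, which proves the claim. Each point of the plane lies in $O(1)$ of the squares $Q^+$, so $\sum_Q\mst(D_Q)=O(M)$.

Apply Lemma~\ref{lem:square} to every nonempty $D_Q$ in every class. The terms $fz$ add up to at most $2\Phi$. So the batches have total cost $O(\phi)(\Phi+M\log m)$, and part 2 of Lemma~\ref{lem:batch} gives a tour of length $O(\phi\log m)\cdot\OPT_{pmt}$.
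\end{pf}

\begin{pf}[Proof of Theorem~\ref{th:gap}, lower bound]
Take the $\sqrt n\times\sqrt n$ integer grid, with the root at a corner, and let $k=\lceil n^{3/4}\rceil$. Make each pair of points a demand independently with probability $n^{-3/4}$, directed arbitrarily. With probability $1-o(1)$ we have $m=\Theta(n^{5/4})$.

A preemptive tour can route all objects through the root, as in~\cite{hk}. Follow a Hamiltonian path of the grid, loading objects along the way. Whenever the vehicle is full, and once at the end, go to the root, unload, and return. This has length $O(n+(m/k+1)\sqrt n)=O(n)$. The reverse of such a tour, built on the destinations, delivers the objects. So $\OPT_{pmt}=O(n)$.

Now let $a\le2k\le4n^{3/4}$ and $j=\lceil2a\log n\rceil$. For large $n$, a fixed set of $a$ points spans $j$ demands with probability at most
\[
\Big(\frac{ea^2n^{-3/4}}{2j}\Big)^j\le\Big(\frac e{\log n}\Big)^j\le2^{-j}\le n^{-2a}.
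\]
By a union bound, with probability $1-o(1)$ every batch with $a$ endpoints has at most $2a\log n$ demands. A path through $a\ge2$ grid points has length at least $a/2$. So in any partition into batches, the paths have total length at least $m/(4\log n)$. By part 1 of Lemma~\ref{lem:batch}, every non-preemptive tour has length $\Omega(n^{5/4}/\log^2n)$.
\end{pf}

\end{document}
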